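# The Szemerédi–Trotter theorem in any field, by counting roots in one variable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lewko and, independently, Miao and Xie recently proved that $m$ points and $n$ lines in $\mathbb F_p^2$ have $O((mn)^{2/3}+m+n+mn/p)$ incidences. Both proofs factor an interpolating polynomial, apply a form of Bézout's theorem, and treat exceptional factors separately. We give a one-page proof, valid over every field, that needs none of these steps. It counts the roots of a $2\times2$ Wronskian on one line, deletes that line, and repeats.

## 1. Introduction

Let $K$ be a field. Let $p$ be its characteristic if this is positive; otherwise put $p=\infty$ and $1/p=0$. For a set $A$ of points and a set $L$ of lines in $K^2$, let $I(A,L)$ be the number of pairs $(q,\ell)\in A\times L$ with $q\in\ell$.

**Theorem 1.** *If $|A|=m$ and $|L|=n$, then*
$$I(A,L)\le 6(mn)^{2/3}+2m+n+\frac{4mn}{p}.$$

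For $K=\mathbb F_p$ this is the main theorem of Miao and Xie [MX, Theorem 1.1], with explicit constants and for all $m$ and $n$. Their equivalent bound on rich lines is Corollary 5 below.

### Previous results

Over $\mathbb R$, the bound $O((mn)^{2/3}+m+n)$ is due to Szemerédi and Trotter [ST]. Over $\mathbb F_p$, weaker bounds were proved by Bourgain, Katz and Tao [BKT] and by Stevens and de Zeeuw [SdZ]. Vinh [V] settled the case of large sets.

In September 2026, Lewko [L] and Miao and Xie [MX] independently obtained the sharp order of magnitude. Lewko's bound holds in every field:
$$I(A,L)\le 3(mn)^{2/3}+m+n+2mn/p. \tag{1}$$
Yu [Y] explained and compared the two proofs. He also sharpened the bound for sets of more than $p^2$ elements in extension fields, a refinement not considered here.

Both proofs start with a polynomial $P(x,y,z)$ such that $P(x,ax+b,a)=0$ for each relevant line $y=ax+b$. Most of the work comes afterwards.

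* **Miao and Xie** sort the irreducible factors of $P$ into two classes. They treat one class by a resultant, or by the bihomogeneous Bézout theorem, and the other by Bézout's theorem in the dual plane. They then need a separate argument for very rich lines and a dyadic summation.

* **Lewko's proof**, the simplest earlier one that I know, continues in four steps.
  1. Replace $P$ by its squarefree part, pass to the field $K(z)$, and use Gauss's lemma to show that $P$ stays squarefree.
  2. Remove the factors that are constant along lines of slope $z$, and show that what remains is coprime to its directional derivative.
  3. Apply Bézout's inequality with multiplicities, which he proves by a second dimension count.
  4. Count separately the incidences at points whose auxiliary line lies in the zero set of $P$.

### What is new

The contribution is the proof. I keep Lewko's opening, namely the interpolation and the short Lemma 2 below. The divisibility in that lemma also appears in [MX]. I replace all four of his remaining steps by a count of roots on a single line (Lemma 3 and Proposition 4), followed by deletion of that line.

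The proof uses no factorization in several variables, resultant, Bézout theorem, field extension or generic choice. Besides the rules of differentiation, it relies on two facts:

* A homogeneous linear system with more unknowns than equations has a nonzero solution.
* A nonzero polynomial in one variable has no more roots, counted with multiplicity, than its degree.

Two classical ideas are borrowed. Differentiating a polynomial of least degree and deleting lines one at a time comes from the proofs of the joints theorem by Kaplan, Sharir and Shustin [KSS] and Quilodrán [Q]. Detecting multiple roots with a Wronskian is familiar from the proof of the Mason–Stothers theorem [S].

Section 2 is the complete proof of Theorem 1. Section 3 contains supplements that the proof does not need. One of them lowers the constant $3$ in (1) to $3/\sqrt[3]{2}<2.39$.

## 2. The proof

For a nonvertical line $\ell: y=ax+b$ and $P\in K[x,y,z]$, put
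$$P|_\ell=P(x,\,ax+b,\,a)\in K[x].$$
Say that $P$ *vanishes on* $\ell$ if $P|_\ell$ is the zero polynomial.

For integers $d\ge0$ and $k\ge1$, let $V(d,k)$ be the space of polynomials of total degree at most $d$ in $x,y$ and of degree less than $k$ in $z$. If $P\in V(d,k)$, then $\deg P|_\ell\le d$. We write $P_y,P_z$ for formal partial derivatives, $t_+=\max(t,0)$, and $r_L(q)$ for the number of lines of $L$ through $q$.

**Lemma 2** (Lewko). *Let $s\ge0$. If $P\in V(d,k)$ vanishes on $k+s$ nonvertical lines through $(u,v)$, then $(x-u)^{s+1}$ divides*
$$R(x,z)=P\bigl(x,\;v+z(x-u),\;z\bigr).$$

*Proof.* Write $R=\sum_j c_j(z)(x-u)^j$. Each factor $z$ introduced by the substitution for $y$ comes with a factor $x-u$, so $\deg c_j<k+j$. The given lines have $k+s$ distinct slopes $a$, and $R(x,a)=0$ for each of them. Thus every $c_j$ has at least $k+s$ roots, and $c_j=0$ for $j\le s$. ∎

**Lemma 3.** *Let $g,h\in K[x]$ have degree at most $d<p$, with $g\ne0$. There are $\lambda\in K$ and a nonzero $W\in K[x]$ of degree at most $2d$ such that, for all $u\in K\setminus\{\lambda\}$ and all $s\ge0$,*
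$$(x-u)^{s+1}\mid h-ug\quad\Longrightarrow\quad (x-u)^s\mid W.$$

*Proof.* Choose $\lambda$ so that $f=h-\lambda g$ has no term of degree $\deg g$. If $f=0$, then $h-ug=(\lambda-u)g$, and $W=g$ works.

Otherwise take $W=f'g-fg'$. The degrees $i$ of $f$ and $j$ of $g$ are distinct and less than $p$, so $i-j\ne0$ in $K$. The coefficient of $x^{i+j-1}$ in $W$ is $i-j$ times the product of the leading coefficients of $f$ and $g$. Hence $W\neq0$.

Since $F=h-ug$ differs from $f$ by a constant multiple of $g$, we also have $W=F'g-Fg'$. If $(x-u)^{s+1}$ divides $F$, then $(x-u)^s$ divides both $F$ and $F'$, and so it divides $W$. ∎

**Proposition 4.** *Let $d<p$, and let $L$ be a finite nonempty set of nonvertical lines. Suppose that some nonzero $P\in V(d,k)$ vanishes on every line of $L$. Then there are a line $\ell\in L$ and a point $q_0\in\ell$ such that*
$$\sum_{q\in\ell\setminus\{q_0\}}\bigl(r_L(q)-k\bigr)_+\le 2d. \tag{2}$$

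*Proof.* Choose such a $P$ of least degree in $y$. If $P$ does not involve $y$, then every slope in $L$ is a root of $P$ as a polynomial in $z$. So fewer than $k$ slopes occur, and the sum in (2) is zero for any $\ell$ and $q_0$.

Otherwise $P_y\ne0$, because $d<p$. By minimality, $P_y$ fails to vanish on some line $\ell: y=ax+b$ of $L$. Put
$$g=P_y|_\ell\neq 0,\qquad h=(xP_y+P_z)|_\ell .$$
Both have degree at most $d$. Take $\lambda$ and $W$ from Lemma 3, and let $q_0=(\lambda,a\lambda+b)$.

Let $q=(u,v)\in\ell\setminus\{q_0\}$ have $r_L(q)=k+s$ with $s>0$. By Lemma 2, $(x-u)^{s+1}$ divides $R(x,z)$, and hence also $R_z(x,z)$. Setting $z=a$ and using the chain rule, we see that it divides
$$R_z(x,a)=(x-u)\,P_y|_\ell+P_z|_\ell=h-ug.$$
So $u$ is a root of $W$ of multiplicity at least $s$. Distinct points of $\ell$ have distinct first coordinates, so the sum in (2) is at most $\deg W\le 2d$. ∎

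**Proof of Theorem 1.** Assume $m,n\ge1$, and put
$$k=\left\lceil (n^2/m)^{1/3}+2n/p\right\rceil,\qquad d=\lfloor 2n/k\rfloor .$$
Since $k>2n/p$, we have $d<p$. Discard the vertical lines, which account for at most $m$ incidences.

Vanishing on a line imposes at most $d+1$ linear conditions on $V(d,k)$, and
$$\dim V(d,k)=\tfrac12k(d+1)(d+2)>n(d+1). \tag{3}$$
So some nonzero $P\in V(d,k)$ vanishes on all the remaining lines. Proposition 4 therefore applies to every nonempty subset of them.

Delete these lines one at a time, always choosing a line that Proposition 4 supplies for the current set. Call an incidence $(q,\ell)$ *heavy* if, just before $\ell$ is deleted, $q$ lies on at least $2k$ current lines. Call it *light* otherwise.

By (2), each line has at most $1+2d/k\le 1+4n/k^2$ heavy incidences. Each point has at most $2k-1$ light incidences, since these come from the last $2k-1$ lines through it to be deleted. Adding back the vertical lines gives
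$$I(A,L)\le 2km+n+\frac{4n^2}{k^2}.$$
Finally, the choice of $k$ gives $2km\le 2(mn)^{2/3}+4mn/p+2m$ and $4n^2/k^2\le4(mn)^{2/3}$. ∎

## 3. Supplements

### 3.1. Rich lines

The following is [MX, Theorem 1.2], over any field.

**Corollary 5.** *Let $A\subset K^2$ have $m$ points, and let $r\ge\max\{2,16m/p\}$. The number of lines containing at least $r$ points of $A$ is $O(m^2/r^3+m/r)$.*

*Proof.* Suppose there are $n$ such lines. They have at least $rn$ incidences with $A$. The hypothesis gives $n\le rn/2$ and $4mn/p\le rn/4$, so Theorem 1 yields $rn\le 24(mn)^{2/3}+8m$. Hence $n\le 48^3m^2/r^3$ or $n\le16m/r$. ∎

### 3.2. What the Wronskian measures

The proof attaches to $\ell$ the rational function $h/g$, which has degree at most $d$. If a point $(u,v)\in\ell$ lies on many lines and $g(u)\neq0$, then $u$ is a fixed point of $h/g$ at which the derivative vanishes to high order. Lemma 3 limits the number of such fixed points when $d<p$.

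The condition $d<p$ cannot be dropped. The polynomial $P=y-y^p+z(x^p-x)\in V(p,2)$ vanishes on every nonvertical line of $\mathbb F_p^2$. It gives $g=1$ and $h=x^p$. Thus $h/g$ is the Frobenius map, and $h-ug=(x-u)^p$ for every $u\in\mathbb F_p$.

### 3.3. A better constant

Using the weights in (2) more carefully improves (1).

**Theorem 6.** *For $m$ points and $n$ lines in the plane over any field,*
$$I(A,L)\le \frac{3}{\sqrt[3]{2}}\,(mn)^{2/3}+m+n+\frac{2mn}{p}.$$

The leading constant is $2.381\ldots$. For comparison, Ackerman [A] obtained $2.44$ over $\mathbb R$ using crossing numbers.

*Proof.* Assume $m,n\geq1$. After passing to an infinite extension of $K$ and changing coordinates, we may assume that no line is vertical. Put
$$\tau=\left(\frac{n^2}{2m}\right)^{1/3},\qquad k=\lceil \tau+2n/p\rceil,\qquad \sigma=\lceil2\tau\rceil .$$
Let $d\ge0$ be least such that some nonzero element of $V(d,k)$ vanishes on all of $L$. The count (3) shows that $d\le 2n/k<p$.

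Delete the lines as before, and number them $\ell_n,\dots,\ell_1$ in order of deletion. Let $r_j(q)$ be the number of lines among $\ell_1,\dots,\ell_j$ through $q$. Proposition 4 gives points $q_j\in\ell_j$ with
$$w_j:=\sum_{q\in\ell_j\setminus\{q_j\}}(r_j(q)-k)_+\le2d .$$
We claim that
$$\sum_{j=1}^n w_j\le n^2/k. \tag{4}$$

This is clear if $d=0$. Otherwise let $U_j$ be the subspace of $V(d-1,k)$ that vanishes on $\ell_1,\dots,\ell_j$. Then $\dim U_0\ge kd^2/2$, and $U_n=0$ by the choice of $d$.

Let $P\in U_{j-1}$, and let $q=(u,v)\in\ell_j$ have $r_j(q)>k$. Apply Lemma 2 to the $r_j(q)-1$ lines among $\ell_1,\dots,\ell_{j-1}$ through $q$, and set $z$ equal to the slope of $\ell_j$. This shows that $(x-u)^{r_j(q)-k}$ divides $P|_{\ell_j}$.

Thus $P|_{\ell_j}$, which has degree less than $d$, is a multiple of a polynomial of degree $w_j$ that does not depend on $P$. The map $P\mapsto P|_{\ell_j}$ on $U_{j-1}$ has kernel $U_j$, so
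$$\dim U_{j-1}-\dim U_j\le(d-w_j)_+\le d-w_j/2 .$$
The last step uses $0\le w_j\le2d$. Summing over $j$ gives $\sum_j w_j\le2nd-kd^2\le n^2/k$, which proves (4).

Now put $\phi(r)=\bigl(1-(r-k)_+/\sigma\bigr)_+$. Then
$$1\le\frac{(r-k)_+}{\sigma}+\phi(r)\qquad\text{and}\qquad \sum_{r\ge1}\phi(r)=k+\frac{\sigma-1}{2}.$$
Sum the inequality, with $r=r_j(q)$, over all incidences $(q,\ell_j)$ with $q\ne q_j$. This omits at most $n$ incidences. For a fixed $q$, the values $r_j(q)$ that occur are distinct positive integers. By (4),
$$I(A,L)\le n+\frac{n^2}{k\sigma}+m\left(k+\frac{\sigma-1}2\right)\le n+m\tau+m\left(2\tau+\frac{2n}p+1\right).$$
Since $m\tau=(mn)^{2/3}/\sqrt[3]2$, the theorem follows. ∎
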